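\documentclass{amsart}
\usepackage{amssymb}

\def\A{\mathcal A}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\P{\mathbb P}
\def\T{\mathbb T}
\def\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cell transfer by maxima and minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the cell transfer theorem of
Lam and Pylyavskyy, for arbitrary $\T$-labelled posets. The required
injection on pairs of tableaux is given by one formula in $\max$ and
$\min$. The only fact about tableaux that it uses is that the pointwise
maximum and minimum of two of them are again tableaux.
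\end{abstract}
\maketitle

\section{Introduction}

Replacing two Young diagrams by their intersection and their union can
only increase the monomial coefficients in the product of their Schur
functions. Lam and Pylyavskyy~\cite{LP} proved this as a case of their
{\it cell transfer theorem}, which asserts the monomial-positivity of
\begin{equation}\label{eq:diff}
K_{Q\wedge R,O}\,K_{Q\vee R,O}-K_{Q,O}\,K_{R,O}.
\end{equation}
Here $Q$ and $R$ are finite convex subsets of a poset with an edge
labelling $O$, and $K_{Q,O}$ is a generating function for tableaux on
$Q$. Stronger forms of positivity are known for special labelled posets;
see~\cite{CCPS,LPP,LP2}.

The proof in~\cite{LP} exchanges the entries of two tableaux on a set of
cells. It constructs one admissible set from connected components along
the boundary of $Q\cap R$, shows that admissible sets are closed under
intersection, and takes the smallest. Injectivity then comes from a
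comparison with the smallest set for the reverse problem. Related
exchanges were used earlier by Daykin, Daykin and Paterson~\cite{DDP},
and in Sheffield's cluster swapping~\cite{She}. A second approach, due
to Chan and Pak~\cite{CP} and building on Fishburn~\cite{Fis}, treats
$P$-partitions and skew Schur functions. It is not injective, and it
rests on a multivariate extension of the four functions theorem of
Ahlswede and Daykin~\cite{AD}.

The proof given here needs no connected components, minimal sets,
induction or correlation inequality. Given two tableaux, sort their two
entries in every cell. This yields tableaux of the desired shapes, but
many pairs have the same sorted form. Among these pairs choose one, note
the cells where sorting exchanges its entries, and exchange the entries
of {\it all} these pairs on {\it those same cells}. The resulting map is
plainly injective and weight-preserving. It produces tableaux because it
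can be written in terms of $\max$ and $\min$; see (\ref{eq:star}).

The idea of exchanging entries within cells is that of~\cite{LP}. The
lattice of tableaux, and the encoding of a shape by two ideals carrying
extreme values, follow~\cite{CP,Fis}. Grouping pairs by their meet and
join is a familiar step in refinements of correlation
inequalities~\cite{Bj,CP,Chr}. What appears to be new is the use of one
fixed pair from each group, through (\ref{eq:star}), in place of the
rest of either argument.

Sections~\ref{sec:tab} and~\ref{sec:main} contain the whole proof.
Section~\ref{sec:image} is a supplement. It describes the image of the
injection, answers a question of Chan and Pak, and recovers the map
of~\cite{LP} as a special case.

\section{Posets and Padded Tableaux}\label{sec:tab}

We use the setting of~\cite{LP}. Write $\P$ for the positive integers. A
{\it $\T$-labelled poset} $(P,O)$ is a poset $P$, possibly infinite,
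with a weakly increasing function $O(s,t):\P\to\Z\cup\{\infty\}$
attached to each covering relation $s\lessdot t$. The elements of $P$
are called {\it cells}. A subset of $P$ is an {\it order ideal} if it is
closed downwards, and is {\it convex} if it contains every cell lying
between two of its cells.

\begin{definition}
Let $Q\subset P$ be finite and convex. A {\it $(Q,O)$-tableau} is a map
$\omega:Q\to\P$ satisfying
\begin{equation}\label{eq:edge}
\omega(s)\le O(s,t)(\omega(t))
\end{equation}
whenever $s\lessdot t$ both lie in $Q$. We put
$K_{Q,O}=\sum_\omega\prod_{s\in Q}x_{\omega(s)}$, summed over all
$(Q,O)$-tableaux. A power series is {\it monomial-positive} if it has no
negative coefficient.
\end{definition}

To compare tableaux on different sets, we extend them to all of $P$.

\begin{definition}
A {\it shape} is a pair $(I,J)$ of order ideals $J\subset I$ whose
difference $I/J$ is finite. This difference is convex. A {\it padded
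tableau} of shape $(I,J)$ is an $(I/J,O)$-tableau, extended by the value
$-\infty$ on $J$ and by the value $+\infty$ outside $I$. We write
$\A(I,J)$ for the set of these.
\end{definition}

Maxima and minima of functions on $P$ are always taken pointwise.

\begin{lemma}\label{lem:lattice}
If $\omega\in\A(I,J)$ and $\sigma\in\A(I',J')$, then
\[
\max(\omega,\sigma)\in\A(I\cap I',J\cap J'),\qquad
\min(\omega,\sigma)\in\A(I\cup I',J\cup J').
\]
In particular, each set $\A(I,J)$ is closed under $\max$ and $\min$.
\end{lemma}

\begin{proof}
Let $s\lessdot t$ be any covering relation of $P$. Extend $f=O(s,t)$ by
$f(\pm\infty)=\pm\infty$, which keeps it weakly increasing. Then
$\omega(s)\le f(\omega(t))$. Indeed, this is trivial if $s\in J$ or
$t\notin I$, and otherwise both cells lie in $I/J$. The same holds for
$\sigma$, so
\[
\max(\omega(s),\sigma(s))\le\max\bigl(f(\omega(t)),f(\sigma(t))\bigr)
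=f\bigl(\max(\omega(t),\sigma(t))\bigr),
\]
and likewise with $\min$ throughout. Thus both functions satisfy
(\ref{eq:edge}). The maximum equals $-\infty$ exactly on $J\cap J'$ and
equals $+\infty$ exactly outside $I\cap I'$. For the minimum the
intersections become unions. Both take finite values only within the
finite set $(I/J)\cup(I'/J')$.
\end{proof}

\section{The Cell Transfer Theorem}\label{sec:main}

Fix two shapes $(I,J)$ and $(I',J')$, and put
\[
\X=\A(I,J)\times\A(I',J'),\qquad
\Y=\A(I\cap I',J\cap J')\times\A(I\cup I',J\cup J').
\]
Call two pairs $p=(\omega,\sigma)$ and $p_0=(\omega_0,\sigma_0)$ of
padded tableaux {\it equivalent} if
$\{\omega(s),\sigma(s)\}=\{\omega_0(s),\sigma_0(s)\}$ as multisets for
every cell $s$. For equivalent pairs define
\begin{equation}\label{eq:star}
p*p_0=\Bigl(\max\bigl(\min(\omega,\omega_0),\min(\sigma,\sigma_0)\bigr),\
\min\bigl(\max(\omega,\omega_0),\max(\sigma,\sigma_0)\bigr)\Bigr).
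\end{equation}

\begin{lemma}\label{lem:swap}
The pair $p*p_0$ is obtained from $p$ by exchanging the two entries in
each cell of $S(p_0)=\{s\in P\mid\omega_0(s)<\sigma_0(s)\}$.
\end{lemma}

\begin{proof}
Evaluate all functions at one cell. Outside $S(p_0)$, both $\omega$ and
$\sigma$ lie in $[\sigma_0,\omega_0]$, so (\ref{eq:star}) equals
$(\max(\omega,\sigma_0),\min(\omega_0,\sigma))=(\omega,\sigma)$. Inside
$S(p_0)$, both lie in $[\omega_0,\sigma_0]$, so (\ref{eq:star}) equals
$(\max(\omega_0,\sigma),\min(\omega,\sigma_0))=(\sigma,\omega)$.
\end{proof}

\begin{proposition}\label{prop:inj}
There is an injection $\theta:\X\to\Y$ which sends each pair to an
equivalent pair. Consequently
\begin{equation}\label{eq:ideals}
K_{(I\cap I')/(J\cap J'),O}\,K_{(I\cup I')/(J\cup J'),O}
-K_{I/J,O}\,K_{I'/J',O}
\end{equation}
is monomial-positive.
\end{proposition}

\begin{proof}
Choose any representative $p_0$ in each equivalence class of $\X$, and
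set $\theta(p)=p*p_0$ for $p$ in that class. Lemma~\ref{lem:lattice},
applied first to the inner and then to the outer operations in
(\ref{eq:star}), gives $\theta(p)\in\Y$. By Lemma~\ref{lem:swap},
$\theta(p)$ is equivalent to $p$. Hence $\theta(p)$ determines $p_0$,
and exchanging its entries on $S(p_0)$ returns $p$. So $\theta$ is
injective. The last claim follows because equivalent pairs contribute
the same monomial.
\end{proof}

It remains to match this with the notation of~\cite{LP}. Let $Q$ be
convex. For $s\notin Q$, write $s<Q$ if $s$ is below some cell of $Q$,
and $s>Q$ if $s$ is above some cell of $Q$. Convexity prevents both from
holding. For every other cell, including those of $Q$, write $s\sim Q$.
The cell transfer operations are
\begin{align*}
Q\wedge R&=\{s\in R\mid s<Q\}\cup\{s\in Q\mid s\sim R\text{ or }s<R\},\\
Q\vee R&=\{s\in Q\mid s>R\}\cup\{s\in R\mid s\sim Q\text{ or }s>Q\}.
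\end{align*}

\begin{theorem}[{Cell Transfer Theorem \cite[Theorem 3.6]{LP}}]
\label{thm:main}
Let $Q$ and $R$ be finite convex subsets of a $\T$-labelled poset
$(P,O)$. Then $Q\wedge R$ and $Q\vee R$ are convex, and
$K_{Q\wedge R,O}\,K_{Q\vee R,O}-K_{Q,O}\,K_{R,O}$ is monomial-positive.
\end{theorem}

\begin{proof}
Take
\[
J=\{s\mid s<Q\},\qquad I=J\cup Q,\qquad
I'=P\setminus\{s\mid s>R\},\qquad J'=I'\setminus R.
\]
The set $I$ is the order ideal generated by $Q$. By convexity no cell of
$Q$ lies below a cell of $J$, so $J$ is also an order ideal. Dually, the
complements of $J'$ and $I'$ are closed upwards. Thus $(I,J)$ and
$(I',J')$ are shapes, with $I/J=Q$ and $I'/J'=R$. Splitting $I$ into $J$
and $Q$, and splitting $P\setminus J'$ into $P\setminus I'$ and $R$, we
get
\begin{align*}
(I\cap I')/(J\cap J')&=(R\cap J)\cup(Q\cap I')=Q\wedge R,\\
(I\cup I')/(J\cup J')&=(Q\setminus I')\cup(R\setminus J)=Q\vee R.
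\end{align*}
So both sets are convex, and (\ref{eq:diff}) is the difference
(\ref{eq:ideals}).
\end{proof}

\begin{example}
Let $P$ be the chain $a<b<c<d<e$ with every label equal to the identity,
and let $Q=P$ and $R=\{b,c,d\}$. Then $Q\wedge R=\{a,b,c,d\}$ and
$Q\vee R=\{b,c,d,e\}$. We write a pair as a two-row array. The class of
\[
p_0=\begin{pmatrix}1&2&4&5&5\\-\infty&1&3&6&\infty\end{pmatrix}
\]
in $\X$ has four members, since columns $b$ and $c$ may each be
reversed. Sorting the columns sends all four to the same pair. The map
$\theta$ reverses only the columns in $S(p_0)=\{d,e\}$, and keeps them
distinct. For instance,
\[
\theta\begin{pmatrix}1&1&4&5&5\\-\infty&2&3&6&\infty\end{pmatrix}
=\begin{pmatrix}1&1&4&6&\infty\\-\infty&2&3&5&5\end{pmatrix}.
\]
\end{example}

Two variants which need separate arguments in~\cite{LP} are also cases
of Proposition~\ref{prop:inj}. Taking $J=J'=\emptyset$ gives the
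statement for order ideals \cite[Proposition~3.7]{LP}. For the other,
let $P=\P^2$, with the label $n\mapsto n$ along rows and $n\mapsto n-1$
along columns, so that tableaux are semistandard Young tableaux. Taking
the four ideals to be Young diagrams $\mu\subset\lambda$ and
$\rho\subset\nu$ shows that
\[
s_{(\lambda\cap\nu)/(\mu\cap\rho)}\,s_{(\lambda\cup\nu)/(\mu\cup\rho)}
-s_{\lambda/\mu}\,s_{\nu/\rho}
\]
is monomial-positive, which is \cite[Theorem~4.5]{LP}.

\section{The image of cell transfer}\label{sec:image}

Formula (\ref{eq:star}) also runs backwards. Suppose that
$q=(\alpha,\beta)\in\Y$ is equivalent to $p=(\omega,\sigma)\in\X$. By
Lemma~\ref{lem:lattice}, $\min(\alpha,\omega)$ and $\min(\beta,\sigma)$
have shapes $(I,J)$ and $(I\cup I',J\cup J')$, so their maximum has
shape $(I,J)$. Similarly $\max(\alpha,\omega)$ and $\max(\beta,\sigma)$
have shapes $(I\cap I',J\cap J')$ and $(I',J')$, so their minimum has
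shape $(I',J')$. Therefore
\begin{equation}\label{eq:back}
q*p\in\X.
\end{equation}

\begin{proposition}\label{prop:image}
A pair in $\Y$ lies in the image of $\theta$ if and only if it is
equivalent to a pair in $\X$. Thus (\ref{eq:ideals}) is the generating
function of the pairs in $\Y$ that are equivalent to no pair in $\X$.
\end{proposition}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:inj}. Conversely,
let $q\in\Y$ be equivalent to the representative $p_0$. By
(\ref{eq:back}) and Lemma~\ref{lem:swap}, $q*p_0$ lies in the class of
$p_0$ in $\X$. Exchanging twice on $S(p_0)$ changes nothing, so
$\theta(q*p_0)=q$.
\end{proof}

Equivalent pairs have the same entries in each cell. Hence
Propositions~\ref{prop:inj} and~\ref{prop:image} still hold if the
finite entries are required to be at most $N$, and if an entry $i$ in
the cell $s$ is given the weight $y_s^i$ instead of $x_i$. When every
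label is the identity these are, up to a shift of the entries, the
inequalities of \cite[Theorems~4.9 and~4.10]{CP}. Chan and Pak
\cite[Question~7.11]{CP2} ask whether the differences are in
$\#\mathrm P$, that is, whether they count objects of polynomial size
that can be recognized in polynomial time. This holds for each
coefficient.

\begin{corollary}
Let $P$ be finite, let every label be the identity, and bound the finite
entries by $N$. With either weight, the coefficient of a monomial in
(\ref{eq:ideals}) is a $\#\mathrm P$ function of $P$, the two shapes,
$N$ and the monomial.
\end{corollary}

\begin{proof}
Membership of a pair $q$ in $\Y$, the bound on its entries and its
weight can be checked directly. By Proposition~\ref{prop:image} it
remains to decide whether some set of exchanges carries $q$ into $\X$.
Give each cell a Boolean variable recording whether its entries are
exchanged. Each padding condition involves one variable, and each
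inequality (\ref{eq:edge}) involves two. This is an instance of
$2$-satisfiability, which is decidable in polynomial time~\cite{APT}.
\end{proof}

Finally, one choice of representatives makes the exchanges as few as
possible.

\begin{proposition}
Each class of $\X$ contains a pair $p_0$ such that, for every $p$ in the
class, $S(p_0)$ is the smallest set of cells on which an exchange
carries $p$ into $\Y$.
\end{proposition}

\begin{proof}
A class is finite, and together with $(\omega,\sigma)$ and
$(\omega',\sigma')$ it contains
$(\max(\omega,\omega'),\min(\sigma,\sigma'))$. So it has a member $p_0$
whose first tableau is pointwise largest, and $S(p_0)\subset S(p')$ for
every member $p'$. We know that exchanging on $S(p_0)$ carries $p$ into
$\Y$. Suppose that exchanging on $T$ carries $p$ to $q\in\Y$. By
(\ref{eq:back}), $q*p$ is a member of the class. Outside $T$ the pairs
$q$ and $p$ agree, so there (\ref{eq:star}) puts the larger entry first.
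Hence $S(p_0)\subset S(q*p)\subset T$.
\end{proof}

In the setting of Theorem~\ref{thm:main}, the shapes dictate where the
entries outside $Q\cap R$ must go. So for this choice of $p_0$, the set
$S(p_0)\cap Q\cap R$ is the smallest transferrable set $S^\diamond$
of~\cite{LP}, and $\theta$ is the injection constructed there.

\section{Final Remarks}

The proof of Proposition~\ref{prop:inj} applies to any two finite
sublattices $A$ and $B$ of a product of chains. It gives an injective
proof, for sublattices, of Daykin's inequality
$|A|\,|B|\le|A\vee B|\,|A\wedge B|$, where $A\vee B$ and $A\wedge B$ are
the sets of pairwise joins and meets~\cite{Day}. In this language
(\ref{eq:star}) is the classical symmetric difference in the Boolean
algebra of complemented elements of an interval. Daykin's inequality and
the four functions theorem hold for arbitrary subsets, where our
argument does not apply. Cell transfer needs only sublattices, which is
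why it can do without these theorems.

For skew Young diagrams the difference (\ref{eq:ideals}) is
Schur-positive~\cite{LPP}, and our argument does not show this. It would
be interesting to derive the Schur expansion from the pairs of tableaux
described in Proposition~\ref{prop:image}.

\end{document}
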